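\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\title{A direct proof of maximal regularity for superquadratic Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cirant's interior maximal $L^q$-regularity theorem for parabolic Hamilton-Jacobi equations with gradient growth $\gamma>2$, in the whole range $q>(N+2)\frac{\gamma-1}{\gamma}$. The right-hand side is made bounded by subtracting finitely many heat potentials, and the resulting differential inequality is handled by the classical maximum principle. No adjoint equation, blow-up sequence or Liouville theorem is needed. The same proof covers the critical exponent, for uniformly integrable data.
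\end{abstract}

\section{Introduction}

This paper is concerned with interior estimates for strong solutions of the viscous Hamilton-Jacobi (HJ) equation
\begin{equation}\label{hj}
-\partial_t u-\Delta u+h(x,t)|Du|^\gamma=f(x,t)\qquad\text{on } Q=\Omega\times(0,T),
\end{equation}
where $\Omega$ is a bounded domain of $\R^N$, $N\ge1$. Our standing assumptions are
\[
\gamma>2,\qquad h\in C(\overline Q),\qquad 0<h_0\le h\le h_1,
\]
and $f$ may have any sign. Maximal $L^q$-regularity means that an $L^q$ bound on $f$ is inherited by each term on the left-hand side. The scaling of \eqref{hj} singles out an integrability exponent and a H\"older exponent,
\[
q_0=(N+2)\frac{\gamma-1}{\gamma},\qquad \alpha_0=\frac{\gamma-2}{\gamma-1}.
\]

Cirant and Goffi \cite{CG} obtained maximal regularity above the larger threshold $(N+2)\frac{\gamma-1}{2}$, and the full range $q>q_0$ is due to Cirant \cite{C}. The proof in \cite{C} starts from oscillation estimates, derived by duality with a Fokker-Planck equation. These give an $\alpha_0$-H\"older bound, through a first blow-up argument, and a Liouville theorem. A second blow-up, modelled on the stationary case \cite{CV}, raises the H\"older exponent, and interpolation concludes. Recently, Kong and Zeng \cite{KZ} reached $q=q_0$ for uniformly integrable data, on the torus and with $h\equiv1$, $N\ge2$. They take the H\"older bound and the Liouville theorem of \cite{C} as inputs, and add a two-stage blow-up. Our purpose is to prove these estimates directly, using only the maximum principle and textbook facts on the heat equation and on maximal functions.

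\smallskip

In the statements, $Q'=\Omega'\times(0,T')$, with $\Omega'\Subset\Omega$ open and $T'<T$. Every compact subset of $Q$ lies in such a cylinder.

\begin{theorem}\label{maxreg}
Let $q_0<q<\infty$ and $K>0$. There is a constant $C$, depending only on $N,\gamma,q,K,Q',Q,h$, such that every strong solution $u\in W^{2,1}_q(Q)$ of \eqref{hj} with $\|u\|_{L^\infty(Q)}\le K$ and $\|f\|_{L^q(Q)}\le K$ satisfies
\[
\|\partial_tu\|_{L^q(Q')}+\|D^2u\|_{L^q(Q')}+\big\||Du|^\gamma\big\|_{L^q(Q')}\le C.
\]
This remains true for $q=q_0$ if $f$ belongs to a uniformly integrable set $\Fcal\subset L^{q_0}(Q)$, with $C$ depending also on $\Fcal$.
\end{theorem}

For $q>q_0$ this is \cite[Theorem 1.1 and Remark 6.1]{C}. The H\"older estimates of \cite[Theorem 1.2]{C} follow from it, see Remark \ref{remholder}. We deduce Theorem \ref{maxreg} from the fact that spatial $\alpha_0$-H\"older quotients are uniformly small at small scales.

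\begin{theorem}\label{holder}
Let $\Fcal\subset L^{q_0}(Q)$ be uniformly integrable, $K>0$ and $0<\delta<1$. There is $r_\delta>0$, depending only on $\delta,N,\gamma,K,\Fcal,Q',Q,h$, such that every strong solution $u\in W^{2,1}_{q_0}(Q)$ of \eqref{hj} with $\|u\|_{L^\infty(Q)}\le K$ and $f\in\Fcal$ satisfies
\[
|u(x+z,t)-u(x,t)|\le\delta|z|^{\alpha_0}\qquad\text{for all }(x,t)\in Q',\ |z|\le r_\delta.
\]
\end{theorem}

Several of our tools are borrowed. Reducing maximal regularity to a H\"older bound by interpolation is the scheme of \cite{CG,CV,C}, and the version with a small $\alpha_0$-seminorm is that of \cite{KZ}. The principle that this seminorm improves from one scale to the next, and the scaling used to see it, come from \cite{C}; see also \cite{CS} for improvement of oscillation in this setting. Our basic oscillation estimate is an instance of Barles' weak Bernstein method \cite{B1,B2}, followed by a classical barrier argument in time \cite{Gi}. For the homogeneous equation with constant $h$, local Bernstein estimates can be found in \cite{SZ,ChS}. The two pointwise interpolation inequalities that we prove are of the type introduced by Hedberg \cite{H} and by Maz'ya and Shaposhnikova \cite{MS}. The step which, as far as we know, is new in this problem is Proposition \ref{removal}. It eliminates the unbounded right-hand side, and so makes the maximum principle available. The iteration in its proof converges for the same reason as the successive approximations of the small data existence theory (compare \cite{HMV}).

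\smallskip

Section \ref{sec:osc} treats equations with bounded right-hand side. In Section \ref{sec:hol} we reduce \eqref{hj} to that case and prove Theorem \ref{holder}. Theorem \ref{maxreg} is proved in Section \ref{sec:max}. Appendix \ref{app} states the linear theory that we use.

\medskip
\textbf{Strategy of the proofs.} The argument is built around the inequality
\begin{equation}\label{model}
\big|-\partial_tv-\Delta v+|Dv|^\gamma\big|\le\eps\big(|Dv|^\gamma+1\big).
\end{equation}
The error $\eps|Dv|^\gamma$ has to be allowed anyway, to freeze the continuous coefficient $h$. The point is that it also allows us to dispose of $f$. If we subtract from $u$ the heat potential $w$ of $f$, then $f$ disappears, and the Hamiltonian changes by at most a small multiple of $|D(u-w)|^\gamma$ plus a large multiple of $|Dw|^\gamma$. The first term is of the allowed kind. The second is a new right-hand side, which is \emph{superlinear} in $f$. On a small cylinder $f$ is small in $L^{q_0}$, so the new right-hand side is smaller than the old one, and repeating the operation leads to \eqref{model}.

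For \eqref{model}, the maximum principle gives a Lipschitz estimate down to the scale $\eps$, uniformly for small viscosities. As $\alpha_0<1$, this halves the $\alpha_0$-H\"older quotient at each change of scale, until it reaches a prescribed $\delta$. Finally, Taylor's formula bounds $|Du|^\gamma$, up to a constant, by $\delta^{\gamma-1}$ times a maximal function of $D^2u$. This term is absorbed in the Calder\'on-Zygmund estimate.

\medskip
\textbf{Notations.}
\begin{itemize}
\item $\gamma'=\frac{\gamma}{\gamma-1}\in(1,2)$. We have $\alpha_0=2-\frac{N+2}{q_0}\in(0,1)$ and $(1-\alpha_0)(\gamma-1)=1$.
\item $Q_{r,\tau}=\overline{B_r}\times[0,\tau]$ and $Q_r=Q_{r,r^2}$ are closed cylinders, and $\osc v=\sup v-\inf v$.
\item $L_\sigma=-\partial_t-\sigma\Delta$ for $\sigma>0$, and $L=L_1$. If a $C^{2,1}$ function $\Phi$ on $Q_{r,\tau}$ has a local maximum at a point with $|x|<r$ and $0\le t<\tau$, then $D\Phi=0$ and $L_\sigma\Phi\ge0$ at that point.
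\item $W^{2,1}_q$ is the space of functions $u$ with $u,Du,D^2u,\partial_tu\in L^q$. Norms without a domain refer to the whole domain of the function.
\item A set $\Fcal\subset L^{q_0}(Q)$ is uniformly integrable if $\sup_{f\in\Fcal}\|f\|_{L^{q_0}(E)}\to0$ as $|E|\to0$, $E\subset Q$.
\end{itemize}

\section{Oscillation estimates}\label{sec:osc}

In this section we study classical solutions of
\begin{equation}\label{ineq}
\big|L_\sigma v+|Dv|^\gamma\big|\le\eps\big(|Dv|^\gamma+1\big).
\end{equation}
It is important that the constant below does not deteriorate as $\sigma\to0$.

\begin{proposition}\label{mainosc}
For every $S>0$ there is $C_1=C_1(N,\gamma,S)$ with the following property. If $0<\sigma\le S$, $0<\eps\le\frac14$, and $v\in C^{2,1}(Q_1)$ satisfies \eqref{ineq} and $\osc_{Q_1}v\le1$, then
\[
\osc_{Q_\eps}v\le C_1\eps.
\]
\end{proposition}

\begin{proof}
All constants in this proof depend only on $N,\gamma,S$.

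\smallskip
\textbf{1. Oscillation in space.} After adding a constant, $1\le v\le2$. Then $\phi=\log v$ takes values in $[0,1]$, and dividing \eqref{ineq} by $v$ gives
\begin{equation}\label{eqphi}
|L_\sigma\phi+H(\phi,D\phi)|\le C\eps\big(|D\phi|^\gamma+1\big),\qquad H(s,\xi)=e^{(\gamma-1)s}|\xi|^\gamma-\sigma|\xi|^2.
\end{equation}
For $0\le s\le1$,
\begin{equation}\label{Hprop}
\partial_sH\ge|\xi|^\gamma,\qquad |D_\xi H|\le C(1+|\xi|)^{\gamma-1}.
\end{equation}
Let $\zeta(x,t)=(1-4|x|^2)(1-t)$. We claim that
\[
\Lambda:=\max\left\{\zeta(x,t)\,\frac{\phi(x+z,t)-\phi(x,t)}{|z|+\eps}\ :\ |x|\le\tfrac12,\ 0\le t\le1,\ |z|\le\tfrac12\right\}\le C.
\]
We may suppose that $\Lambda>2$. Let the maximum be attained at $(\bar x,\bar t,\bar z)$. Then $\zeta(\bar x,\bar t)>0$, so $|\bar x|<\frac12$ and $\bar t<1$. Set
\[
\psi=\Lambda/\zeta,\qquad \ell=\psi(\bar x,\bar t)\ge\Lambda,\qquad \rho=|\bar z|+\eps,
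\]
and denote by $(s,\xi)$ and $(s',\xi')$ the values of $(\phi,D\phi)$ at $(\bar x+\bar z,\bar t)$ and at $(\bar x,\bar t)$, respectively. By definition $s-s'=\rho\ell$. Hence $0<\rho\ell\le1$, and in particular $0<|\bar z|<\frac12$. The function
\[
\Phi(x,t,z)=\phi(x+z,t)-\phi(x,t)-(|z|+\eps)\psi(x,t)
\]
has a local maximum, equal to zero, at $(\bar x,\bar t,\bar z)$. At $(\bar x,\bar t)$ we also have
\[
|D\psi|\le\frac{C\Lambda}{\zeta^2}=\frac{C\ell^2}{\Lambda},\qquad |L_\sigma\psi|\le\frac{C\Lambda}{\zeta^3}=\frac{C\ell^3}{\Lambda^2}.
\]
The conditions $D_z\Phi=0$ and $D_x\Phi=0$ give
\[
|\xi|=\ell,\qquad |\xi-\xi'|=\rho|D\psi|\le\frac{C\rho\ell^2}{\Lambda}\le C\ell.
\]
The condition $L_\sigma\Phi\ge0$ (in the variables $x,t$, with $z=\bar z$) and \eqref{eqphi} give
\[
H(s,\xi)-H(s',\xi')\le C\eps\ell^\gamma+\frac{C\rho\ell^3}{\Lambda^2}.
\]
On the other hand, by \eqref{Hprop},
\[
H(s,\xi)-H(s',\xi')\ge(s-s')\ell^\gamma-C\ell^{\gamma-1}|\xi-\xi'|\ge\rho\ell^{\gamma+1}\Big(1-\frac C\Lambda\Big).
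\]
We combine the last two inequalities and divide by $\rho\ell^{\gamma+1}$. Since $\eps\le\rho$, $\ell\ge\Lambda>2$ and $\gamma>2$,
\[
1\le C\Big(\frac1\Lambda+\frac{\eps}{\rho\ell}+\frac{\ell^{2-\gamma}}{\Lambda^2}\Big)\le\frac C\Lambda,
\]
and the claim is proved. As $\zeta\ge\frac12$ on $Q_\eps$, it follows that for some $C_0>0$
\begin{equation}\label{space}
|v(x,t)-v(0,t)|\le2|\phi(x,t)-\phi(0,t)|\le C_0\eps\qquad\text{on }Q_\eps.
\end{equation}

\smallskip
\textbf{2. Oscillation in time.} Let $b=2(4C_0)^\gamma+1$ and $C_0'=4NSC_0+b$. For either choice of sign, consider a maximum point over $Q_\eps$ of
\[
\Psi(x,t)=\pm\big(v(x,t)-v(0,\eps^2)\big)-\frac{2C_0|x|^2+C_0'(\eps^2-t)}{\eps}.
\]
At this point $|x|<\eps$, because \eqref{space} gives $\Psi(x,t)<\Psi(0,t)$ when $|x|=\eps$. Suppose that $t<\eps^2$. Then $D\Psi=0$ yields $|Dv|\le4C_0$, so $|L_\sigma v|\le b$ by \eqref{ineq}, and
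\[
0\le L_\sigma\Psi=\pm L_\sigma v+\frac{4N\sigma C_0-C_0'}{\eps}\le b-\frac b\eps<0,
\]
which is absurd. The maximum is therefore attained at $t=\eps^2$, where $\Psi\le C_0\eps$ by \eqref{space}. We conclude that $|v-v(0,\eps^2)|\le(3C_0+C_0')\eps$ on $Q_\eps$.
\end{proof}

We now iterate this estimate.

\begin{corollary}\label{decay}
For every $0<\delta<1$ there is $\eps=\eps(N,\gamma,\delta)\in(0,\delta]$ with the following property. If $v\in C^{2,1}(Q_R)$ satisfies \eqref{ineq} with $\sigma=1$, and $\osc_{Q_R}v\le K$, then
\[
|v(x,0)-v(0,0)|\le\delta|x|^{\alpha_0}\qquad\text{for }|x|\le r_0,
\]
where $r_0\in(0,R]$ depends only on $N,\gamma,\delta,R,K$.
\end{corollary}

\begin{proof}
Let $C_1$ be given by Proposition \ref{mainosc} with $S=\delta^{1-\gamma}$. Since $\alpha_0<1$, we can fix $0<\eps\le\min\{\delta,\frac14\}$ such that
\[
C_1\eps\le\tfrac12\theta^{\alpha_0},\qquad\text{where }\theta=2^{-\gamma}\eps.
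\]
Decreasing $R$, we may assume that $R\le\delta^{\gamma-1}$. Write $Q(r,A)=Q_{r,A^{1-\gamma}r^2}$, and call the pair $(r,A)$ \emph{good} if
\[
A\ge\delta,\qquad Q(r,A)\subset Q_R,\qquad \osc_{Q(r,A)}v\le Ar^{\alpha_0}.
\]

We claim that if $(r,A)$ is good, then so is $(\theta r,A')$, with $A'=\max\{A/2,\delta\}$. Set
\[
\sigma=A^{1-\gamma}\le S,\qquad \lambda=Ar^{\alpha_0-1}\ge1,\qquad \tilde v(y,s)=\frac{v(ry,\sigma r^2s)}{Ar^{\alpha_0}}\quad\text{on }Q_1.
\]
As $\sigma r=\lambda^{1-\gamma}$, we have $D\tilde v=\lambda^{-1}Dv$ and $L_\sigma\tilde v=\lambda^{-\gamma}Lv$. Thus $\tilde v$ satisfies \eqref{ineq}, and $\osc_{Q_1}\tilde v\le1$. Moreover, $Q(\theta r,A')\subset Q_{\eps r,\sigma\eps^2r^2}\subset Q(r,A)$, because $(A')^{1-\gamma}\theta^2\le2^{\gamma-1}\sigma\theta^2\le\sigma\eps^2$. By Proposition \ref{mainosc},
\[
\osc_{Q(\theta r,A')}v\le C_1\eps Ar^{\alpha_0}\le A'(\theta r)^{\alpha_0},
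\]
which proves the claim.

Let $A_0=\max\{1,K(\theta R)^{-\alpha_0}\}$. The pair $(r,A_0)$ is good for every $r\in[\theta R,R]$. By induction, $(r,\max\{2^{-k}A_0,\delta\})$ is good for every $r\in[\theta^{k+1}R,\theta^kR]$ and $k\ge0$. If $k_0$ is the least integer with $2^{-k_0}A_0\le\delta$, then $(r,\delta)$ is good for all $0<r\le r_0:=\theta^{k_0}R$. It remains to take $r=|x|$.
\end{proof}

\section{$\alpha_0$-H\"older regularity}\label{sec:hol}

The next result says that a right-hand side which is small in $L^{q_0}$ can be replaced by a bounded one, at the price of a correction with small $\alpha_0$-H\"older norm.

\begin{proposition}\label{removal}
There is $c=c(N,\gamma)>0$ with the following property. Let $0<\eps\le1$ and $0<R\le\frac12$, and suppose that $u\in C^\infty(Q_{2R})$ satisfies
\[
\big|Lu+|Du|^\gamma\big|\le\frac\eps2|Du|^\gamma+|g|\quad\text{on }Q_{2R},\qquad \|g\|_{L^{q_0}(Q_{2R})}\le c\,\eps.
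\]
Then $u=v+w$ on $Q_R$, where $v\in C^{2,1}(Q_R)$ satisfies \eqref{ineq} with $\sigma=1$, and
\begin{equation}\label{wsmall}
|w(x,t)|\le\eps,\qquad |w(x,t)-w(y,t)|\le\eps|x-y|^{\alpha_0}\qquad\text{for all }(x,t),(y,t)\in Q_R.
\end{equation}
\end{proposition}

\begin{proof}
Here constants depend only on $N,\gamma$, and $\Gcal$ denotes the heat potential \eqref{potential}. Let $Z=B_{2R}\times[0,4R^2)$, $\eps_k=(1-2^{-k-1})\eps$ and $u_0=u$. Given $u_k$, define on $Z$
\[
E_k=Lu_k+|Du_k|^\gamma,\qquad g_k=\sign(E_k)\big(|E_k|-\eps_k|Du_k|^\gamma\big)^+,\qquad u_{k+1}=u_k-\Gcal g_k,
\]
where $g_k$ is extended by zero outside $Z$. Thus
\[
|E_k-g_k|\le\eps_k|Du_k|^\gamma,\qquad |g_0|\le|g|.
\]
Note that $g_k$ is a locally Lipschitz function of $(Lu_k,Du_k)$. By induction, (A3) and Lemma \ref{heat} show that $u_k\in C^{2,1}(Z)$, and that $Du_k$, $Lu_k$ and $g_k$ are bounded and locally H\"older continuous on $Z$.

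We have $E_{k+1}=(E_k-g_k)+d_k$, with $d_k=|Du_{k+1}|^\gamma-|Du_k|^\gamma$. Hence
\[
|E_{k+1}|\le\eps_k|Du_k|^\gamma+|d_k|\le\eps_k|Du_{k+1}|^\gamma+2|d_k|.
\]
By the mean value theorem and Young's inequality, for every $0<\mu\le1$,
\[
|d_k|\le C\big(|Du_{k+1}|^{\gamma-1}|D\Gcal g_k|+|D\Gcal g_k|^\gamma\big)\le\mu|Du_{k+1}|^\gamma+C\mu^{1-\gamma}|D\Gcal g_k|^\gamma.
\]
Choosing $2\mu=\eps_{k+1}-\eps_k=2^{-k-2}\eps$, we find $|g_{k+1}|\le C(2^k/\eps)^{\gamma-1}|D\Gcal g_k|^\gamma$. Therefore, by \eqref{heatgrad},
\[
\|g_{k+1}\|_{L^p}\le C_2\Big(\frac{2^k\|g_k\|_{L^{q_0}}}{\eps}\Big)^{\gamma-1}\|g_k\|_{L^p}\qquad\text{for }p=q_0\text{ and }p=\infty.
\]
If $C_2c^{\gamma-1}\le\frac12$, an induction gives
\[
\|g_k\|_{L^{q_0}}\le2^{-k}c\,\eps,\qquad \|g_k\|_{L^\infty}\le2^{-k}\|g_0\|_{L^\infty}.
\]
Stop at an index $n\ge1$ for which $\|g_n\|_{L^\infty}\le\eps$. Then $v=u_n$ satisfies \eqref{ineq} with $\sigma=1$, and $w=u-v$ is the heat potential of $g_0+\dots+g_{n-1}$. Although $n$ depends on $u$, the $L^{q_0}$-norm of this sum is at most $2c\,\eps$. So \eqref{wsmall} follows from \eqref{heatholder}, provided that $c$ is small enough.
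\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Let $\eps\le\delta$ be given by Corollary \ref{decay}, and let $\beta=\frac1{\gamma-1}$. Since $h$ is uniformly continuous and $\Fcal$ is uniformly integrable, there is $R\in(0,\frac12]$ such that, for all $(x_0,t_0)\in Q'$ and $f\in\Fcal$, the compact cylinder $P=(x_0,t_0)+Q_{2R}$ lies in $Q$ and
\[
\osc_Ph\le\frac{\eps h_0}2,\qquad h_1^\beta\|f\|_{L^{q_0}(P)}\le\frac{c\,\eps}2.
\]
Fix $(x_0,t_0)\in Q'$, translate it to the origin, and set $a=h(0,0)$. The function $U=a^\beta u$ is continuous by (A2), and solves
\[
LU+\frac ha|DU|^\gamma=a^\beta f,\qquad\text{with }\Big|\frac ha-1\Big|\le\frac\eps2\text{ on }Q_{2R}.
\]
The equation shows that $DU\in L^{\gamma q_0}$. Hence the standard mollifications $U_j$ of $U$ satisfy
\[
f_j:=LU_j+\frac ha|DU_j|^\gamma\to a^\beta f\qquad\text{in }L^{q_0}(Q_{2R}).
\]
For large $j$, Proposition \ref{removal} applies to $U_j$ with $g=f_j$. It gives $U_j=v_j+w_j$ on $Q_R$, with $\osc_{Q_R}v_j\le2h_1^\beta K+2$. By Corollary \ref{decay} and \eqref{wsmall},
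\[
|U_j(x,0)-U_j(0,0)|\le(\delta+\eps)|x|^{\alpha_0}\qquad\text{for }|x|\le r_0,
\]
where $r_0$ is independent of $j$, $u$, $f$ and $(x_0,t_0)$. Letting $j\to\infty$, we obtain the assertion with $2h_0^{-\beta}\delta$ in place of $\delta$. This suffices, as $\delta\in(0,1)$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{maxreg} and final remarks}\label{sec:max}

\begin{proof}[Proof of Theorem \ref{maxreg}]
If $q>q_0$, then $\|f\|_{L^{q_0}(E)}\le K|E|^{1/q_0-1/q}$ for $E\subset Q$. So $f$ ranges in a uniformly integrable subset of $L^{q_0}(Q)$ in both cases of the theorem. Fix $Q''=\Omega''\times(0,T'')$, with $\Omega'\Subset\Omega''\Subset\Omega$ and $T'<T''<T$, and a function $\eta\in C_c^\infty(\Omega''\times[0,T''))$ with $0\le\eta\le1$ and $\eta=1$ on $Q'$. Set
\[
X=\|\eta^2\partial_tu\|_{L^q(Q)}+\|\eta^2D^2u\|_{L^q(Q)}<\infty,\qquad Y=\big\|\eta^2|Du|^\gamma\big\|_{L^q(Q)}.
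\]
Below, $C$ is independent of $u$, $f$ and $\delta$.

\smallskip
\textbf{1. The linear estimate.} Apply (A1) to $\eta^2u$. The terms in which a derivative falls on $\eta^2$ are bounded by $C(|u|+\eta|Du|)$, and $\eta|Du|\le1+\eta^2|Du|^\gamma$ because $\gamma>2$. Since $|Lu|\le|f|+h_1|Du|^\gamma$, we get
\begin{equation}\label{XY}
X\le C(1+Y).
\end{equation}

\smallskip
\textbf{2. Interpolation.} For $0<\delta<1$, let $r_\delta$ be given by Theorem \ref{holder} on $Q''$, decreased so that $r_\delta\|D\eta\|_{L^\infty}\le\frac12$. Fix a coordinate direction $e_i$, and let $m_i$ be the one-dimensional maximal function of $\eta^2\partial_{ii}u$ in that direction. Consider a point $(x,t)$ where $\eta=\eta(x,t)$ and $\lambda=|\partial_iu(x,t)|$ are positive. If $0<r\le r_\delta\eta$, then $\eta(x+se_i,t)\ge\eta/2$ for $0\le s\le r$. Since $u$ is locally $W^{2,q}$ along almost every line parallel to $e_i$, Taylor's formula gives, for almost every such point and all such $r$,
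\[
\lambda\le\frac{|u(x+re_i,t)-u(x,t)|}{r}+\int_0^r|\partial_{ii}u(x+se_i,t)|\,ds\le\delta r^{\alpha_0-1}+8r\eta^{-2}m_i.
\]
The choice $r=(2\delta/\lambda)^{\gamma-1}$ makes $\delta r^{\alpha_0-1}$ equal to $\lambda/2$. If this $r$ is at most $r_\delta\eta$, we obtain $\eta^2\lambda^\gamma\le16(2\delta)^{\gamma-1}m_i$. Otherwise, $\lambda^\gamma\le(2\delta)^\gamma(r_\delta\eta)^{-\gamma'}$, and we recall that $\gamma'<2$. In either case,
\[
\eta^2|\partial_iu|^\gamma\le16(2\delta)^{\gamma-1}m_i+(2\delta)^\gamma r_\delta^{-\gamma'}.
\]
This holds almost everywhere in $Q$. Summing over $i$ and using the maximal theorem (A4) on each line, we find
\begin{equation}\label{YX}
Y\le C\delta^{\gamma-1}X+Cr_\delta^{-\gamma'}.
\end{equation}

\smallskip
\textbf{3. Conclusion.} By \eqref{XY} and \eqref{YX}, $X\le C\delta^{\gamma-1}X+C(1+r_\delta^{-\gamma'})$. Fixing $\delta$ so that $C\delta^{\gamma-1}\le\frac12$ bounds $X$, and then \eqref{YX} bounds $Y$.
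\end{proof}

\begin{remark}[Sharp H\"older estimates]\label{remholder}
Let $q_0\le q<N+2$. Theorem \ref{maxreg} on a slightly larger cylinder with smooth base, together with (A2), bounds $u$ in $C^{\alpha,\alpha/2}(\overline{Q'})$ for $\alpha=2-\frac{N+2}{q}$. This is \cite[Theorem 1.2]{C}, including its endpoint case.
\end{remark}

\begin{remark}[The coefficient $h$]
Only $h_0$, $h_1$ and the modulus of continuity of $h$ enter the constants. A strictly negative coefficient is covered by passing from $u$ to $-u$.
\end{remark}

\appendix
\section{Linear estimates}\label{app}

Let $\Gamma(y,s)=(4\pi s)^{-N/2}e^{-|y|^2/4s}$. For a bounded measurable function $g$ vanishing outside $Q_1$, and $t\ge0$, set
\begin{equation}\label{potential}
\Gcal g(x,t)=\int_0^\infty\!\!\int_{\R^N}\Gamma(y,s)\,g(x+y,t+s)\,dy\,ds.
\end{equation}
The following classical facts are the only results that we use without proof.

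\begin{itemize}
\item[(A1)] \emph{Calder\'on-Zygmund estimate} \cite[Chapter IV]{LSU}. If $1<q<\infty$ and $U\in W^{2,1}_q(\R^N\times(0,T))$ vanishes for $t$ near $T$, then $\|\partial_tU\|_{L^q}+\|D^2U\|_{L^q}\le C(N,q)\|LU\|_{L^q}$.
\item[(A2)] \emph{Embedding} \cite[Lemma II.3.3]{LSU}. On a bounded cylinder with smooth base, if $\frac{N+2}2<q<N+2$, then $W^{2,1}_q$ embeds continuously in $C^{\alpha,\alpha/2}$, with $\alpha=2-\frac{N+2}q$.
\item[(A3)] \emph{Interior Schauder regularity} \cite[Chapters 1 and 3]{F}. If $g$ is also locally H\"older continuous on $Z=B_r\times[0,r^2)$, then $\Gcal g\in C^{2,1}(Z)$, $L\Gcal g=g$ on $Z$, and $D\Gcal g$ is locally H\"older continuous on $Z$. (The time $t=0$ is included, as $L$ is a backward operator.)
\item[(A4)] \emph{Maximal functions} \cite[Sections I.1 and III.2]{S}. The centered Hardy-Littlewood maximal operator $M$ is bounded on $L^p(\R^n)$ for $1<p\le\infty$. If $k\ge0$ is integrable, radial and nonincreasing, then $|k*\varphi|\le\|k\|_{L^1}M\varphi$.
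\end{itemize}

\begin{lemma}\label{heat}
Let $g$ be bounded and measurable, vanishing outside $Q_1$, and let $w=\Gcal g$. There is $C=C(N,\gamma)$ such that, on $\R^N\times[0,\infty)$,
\begin{gather}
|w(x,t)|\le C\|g\|_{L^{q_0}},\qquad |w(x,t)-w(x',t)|\le C\|g\|_{L^{q_0}}|x-x'|^{\alpha_0},\label{heatholder}\\
\big\||Dw|^\gamma\big\|_{L^p}\le C\|g\|_{L^{q_0}}^{\gamma-1}\|g\|_{L^p}\qquad\text{for }p=q_0\text{ and }p=\infty.\label{heatgrad}
\end{gather}
\end{lemma}

\begin{proof}
Given $r>0$, write $w=w'+w''$ by splitting the integral \eqref{potential} into the parts $s<r^2$ and $s>r^2$. Let $q_0'$ be the conjugate exponent of $q_0$. We have $\|\Gamma(\cdot,s)\|_{L^{q_0'}}=Cs^{-N/(2q_0)}$ and $|D\Gamma(y,s)|\le Cs^{-1/2}\Gamma(y,2s)$. H\"older's inequality in $(y,s)$ then gives
\[
|w'|\le Cr^{\alpha_0}\|g\|_{L^{q_0}},\qquad |Dw''|\le Cr^{\alpha_0-1}\|g\|_{L^{q_0}},
\]
where the integrals in $s$ converge because $\alpha_0>0$ and $\alpha_0<1$, respectively. The choices $r=1$ (for which $w''=0$) and $r=|x-x'|$ prove \eqref{heatholder}.

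Let $M_x$ and $M_t$ be the maximal operators in space and in time, and $g^*=M_tM_xg$. Using (A4) twice,
\[
|Dw'(x,t)|\le C\int_0^{r^2}s^{-1/2}M_xg(x,t+s)\,ds\le Cr\,g^*(x,t).
\]
Hence $|Dw|\le C\big(rg^*+r^{-1/(\gamma-1)}\|g\|_{L^{q_0}}\big)$ for every $r>0$. Minimizing over $r$ at each point yields
\[
|Dw|^\gamma\le C\|g\|_{L^{q_0}}^{\gamma-1}\,g^*,
\]
and \eqref{heatgrad} follows from (A4).
\end{proof}

\end{document}
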